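# Which Mediators Can Be Learned? Bayes Correlated Equilibria from Samples in General Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A mediator who coordinates the players of a Bayesian game needs the distribution of their types, and often has only samples of it. Fu and Lin showed that few samples suffice in single-item auctions, where equilibrium bids are monotone. They asked about multi-item auctions, general games, and other notions of Bayes correlated equilibrium (BCE). We answer these questions for independent types and finite action sets.

In every private-value game with $n$ players, $K$ actions per player and arbitrary type spaces, $\tilde O(n^2\log^2K/\varepsilon^2)$ samples suffice to learn the payoffs attainable in strategic-form BCE and to implement the best one, up to error $\varepsilon$. This bound is tight in all three parameters when $K=\Omega(n^3)$. Optimal agent-normal-form BCE can be learned from $\mathrm{poly}(n,\log K,1/\varepsilon)$ samples. Hence bidders with arbitrary combinatorial valuations can be coordinated in simultaneous auctions from a number of samples polynomial in the number of items. No such bound holds in general for mediators who observe or elicit types: optimal Bayesian solutions require $\Omega(K)$ samples, and optimal communication equilibria require $2^{\Omega(K^{n-1})}$.

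## 1 Introduction

Bidders in a non-truthful auction can be coordinated by a mediator, such as a bidding platform, that privately recommends how each should bid. The recommendations are followed if they form a Bayes correlated equilibrium (BCE). Whether they do depends on the distribution of the bidders' types. A mediator who has only samples must therefore learn which equilibria exist before it can choose a good one.

Fu and Lin [FL25] solved this problem for strategic-form BCE in single-item auctions, with $\tilde O(n/\varepsilon^2)$ samples. Their proof rests on the monotonicity of equilibrium bids. They also showed that the utilities of unrestricted strategies cannot be estimated from any finite sample.

This appears to block generalization. With $d$ items, a type is a list of $2^d$ values, no comparable structure of equilibria is known, and a sample may never contain the same type twice. Fu and Lin asked whether some other structure could replace monotonicity, whether other notions of BCE are learnable, and when BCE can be learned in general games.

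We show that no structure on types or strategies is needed. The deciding factor is whether the mediator gets to know the types.

**Overview of Our Contributions.** Consider private-value games with $n$ players, at most $K$ actions each, and independent types from arbitrary spaces. The learner must output an $\varepsilon$-equilibrium whose objective, such as revenue or average welfare, is within $\varepsilon$ of that of the best exact equilibrium. We obtain the following sample complexities for four standard notions of BCE [For93, For06, Mye82].

| Notion | The mediator | Samples | Theorem |
|---|---|---|---|
| Strategic-form | does not know types, reveals a strategy | $\tilde\Theta(n^2\log^2K/\varepsilon^2)$ | 3.1, 3.7 |
| Agent-normal-form | does not know types, reveals an action | $\mathrm{poly}(n,\log K,1/\varepsilon)$ | 4.1 |
| Bayesian solution | observes types | $\Omega(K)$ | 4.2 |
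| Communication | elicits types | $2^{\Omega(K^{n-1})}$ | 4.3 |

The lower bound in the first row holds for $K=\Omega(n^3)$. In terms of the number of bits in an action, the first two rows are polynomial, the third is at least exponential, and the fourth is at least doubly exponential.

For strategic-form BCE we learn the whole set of equilibrium payoffs, and can implement any chosen point of it. This extends to interdependent values at the cost of another factor of $n$. For simultaneous first-price or all-pay auctions of $d$ items with bids on a grid, $\tilde O(n^2d^2/\varepsilon^2)$ samples suffice for arbitrary bounded valuations (Corollary 3.3).

One difference from [FL25] is that we average a player's incentive to deviate over her type. Proposition 2.2 shows that this is necessary in general games.

**Overview of Our Techniques.** An equilibrium of the empirical game says nothing about unseen types, so it has to be extended. Our algorithm replaces the empirical distribution by fresh samples, one at a time. Each new type takes the action that best cancels the error accumulated so far. The signals are left unchanged, so no player learns anything new about the others.

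The analysis must show that these correcting actions work almost as well on new types as on old ones, however the empirical equilibrium was chosen. Two facts give the optimal rate. First, the players' influences on any payoff have estimators whose variances *sum* to a constant. Second, a one-sided chaining argument needs this variance bound only on the actions that are actually played.

The matching lower bound uses secret sharing. The mediator can safely give a player only one of many shares of a secret, and the best share depends on that player's type distribution.

Agent-normal-form BCE need a different method. We write them as a convex program over distributions of short forecasts of play, and solve it by stochastic mirror descent.

### 1.1 Related Works

**Equilibria from Samples.** The closest work is [FL25]. Its single-item bound has a better dependence on $n$, allows continuous bids, and holds for every type. Samples have also been used to estimate the incentive to deviate from truthful or other given strategies [BSV19, PS24]. Schwarz et al. [SLSL26] learn equilibria of two-player zero-sum games in which a type is a set of available actions, at a rate polynomial in $K$.

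**Computing BCE.** No-regret dynamics find some communication equilibrium [Fuj23] or some strategic-form BCE [DDFG24, PR24]. The stated bounds depend on the number of types, and the dynamics do not select the best equilibrium. Our lower bounds concern selection.

**Subsampling.** The optimum of a dense constraint satisfaction problem, or of a common-payoff game with independent types, is preserved by sampling [AVKK03, BHHS11, AIM14]. Bernasconi et al. [BCCFM26] treat large arity. These theorems preserve one optimal value, and involve neither incentive constraints nor private signals.

**Borrowed Ideas.** Our upper bounds use greedy extension from a sample [MS08], exponential potentials for online stochastic programs [AD15], Maurey's sparsification as in [LMM03], chaining with brackets [Oss87], and stochastic mirror descent [NJLS09]. Theorem 3.7 adapts the row-and-column check of Merlin–Arthur protocols [AW09, CCM09] and the birthday test of [AIM14]. Theorem 4.3 adapts the menus of lotteries of [DHN14].

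## 2 Preliminary: Bayesian Games and BCE

**Games.** There are $n\ge2$ players. Player $i$ has a type $t_i$ in a standard Borel space $T_i$, drawn independently from $D_i$. She has an action set $A_i$ of size at most $K$, where $K\ge2$, and a utility $u_i(t,a)\in[0,1]$. The game has *private values* if $u_i$ depends on $t$ only through $t_i$. All functions are Borel.

The learner knows the game and receives i.i.d. samples from $D=\prod_iD_i$. Given $m$ samples, let $E_i$ be uniform on player $i$'s sampled types, and let $E=\prod_iE_i$.

We write $P[h]$ for the expectation of $h$ under $P$. Substituting a distribution into a function also means taking the expectation. The letter $C$ denotes absolute constants, and $\tilde O$ hides factors polynomial in $\log(n/\varepsilon\delta)$ and $\log\log K$.

**Equilibria.** A *device* consists of a distribution $Q$ of signal profiles $s$, independent of the types, and strategies $\sigma_i(s_i,t_i)\in\Delta(A_i)$. A *rule* maps type profiles to distributions over action profiles, and each player is told her own action. The *regret* of player $j$ is
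$$\sup_\phi\ \mathbb E\big[u_j(t,\phi,a_{-j})-u_j(t,a)\big],$$
where the information available to the deviation $\phi$ depends on the notion.

**Definition 2.1.** An $\varepsilon$-equilibrium has all regrets at most $\varepsilon$. It is

- a *strategic-form* BCE if it is a device and $\phi$ depends on $(s_j,t_j)$;
- an *agent-normal-form* BCE if it is a device and $\phi$ depends on $(a_j,t_j)$;
- a *Bayesian solution* if it is a rule and $\phi$ depends on $(a_j,t_j)$;
- a *communication equilibrium* if it is a rule, $\phi$ depends on $(a_j,t_j)$, and player $j$ may also misreport her type to the rule.

In a strategic-form BCE we may add private coins to the signals, which makes the strategies pure. We may then replace each signal by the strategy it prescribes. Neither step increases regret, and the result has the form used in [FL25]. Games with independent types and finite action sets have a Bayes Nash equilibrium [Bal88], so exact equilibria of all four kinds exist.

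**Statistics.** A *statistic* is a function $w(t,a)\in[0,1]$, and its value under a device or rule is its expectation. Let $\mathrm{osc}_i(w)$ be the largest change in $w$ caused by changing $t_i$ alone. The *sensitivity* of $w$ is $\sum_i\mathrm{osc}_i(w)$, which is at most $n$.

A statistic is *private* if it is a convex combination $\sum_j\alpha_jw_j(t_j,a)$ of statistics that each involve one type. Its sensitivity is then at most $1$. Private-value utilities, average welfare and normalized revenue are private statistics.

**Our goal.** Fix a notion of equilibrium and an objective statistic $w$. Let $\mathrm{OPT}$ be the supremum of its value over exact equilibria on $D$. To *learn an optimal equilibrium* is to output, for every $D$ and with probability at least $2/3$, an $\varepsilon$-equilibrium of value at least $\mathrm{OPT}-\varepsilon$. Unless stated otherwise, values and objective are private.

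We first explain why regret is averaged over types.

**Proposition 2.2.** *If every type must have regret at most $1/100$, then finding any strategic-form BCE takes $\Omega(K)$ samples, even with two players.*

*Proof.* Take $K$ even. Player 2's type is one of her $K$ actions. She gets $1$ for playing it and $0$ otherwise. Her type is uniform on a random set $Z$ of size $K/2$. Player 1's type is a uniform set $S\subseteq[K]$. He gets $1/5$ for passing and $\mathbf 1[a_2\in S]$ for betting.

Given at most $K/100$ samples, draw $Z'$ independently from the posterior of $Z$. By Jensen's inequality, the learner's output is correct for both sets with probability at least $4/9$. With probability $1-o(1)$, the set $S=Z\setminus Z'$ has size at least $0.4|Z|$. Let type $S$ bet with probability $p$. Under $Z$, always betting gains at least $0.2(1-p)-0.01$. Under $Z'$, always passing gains at least $0.2p-0.01$. One of these exceeds $0.01$. ∎

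We will use three routine sampling lemmas.

**Lemma 2.3.** *Fix a device and $J$ statistics. With probability at least $1-\delta$, their values and all regrets of either kind differ between $D$ and $E$ by $O(\sqrt{\log(nJK/\delta)/m})$.*

*Proof.* Fix $s$ and a statistic. Let $Z$ be its expectation given $s$ under $E$, minus that under $D$. As in [DHP16], permute each player's samples independently and read off $m$ profiles. These are i.i.d. from $D$, and averaging over the permutations gives $E$. Hoeffding's lemma and Jensen's inequality yield $\mathbb Ee^{\theta Z}\le e^{\theta^2/8m}$. So a maximum of $K$ such variables $|Z|$ has moment generating function at most $2Ke^{\theta^2/8m}$ for $\theta>0$. By Jensen's inequality, so does any average of such maxima. This handles the statistics.

Player $j$'s regret is the average of $r(t)\in[0,1]$, the largest gain available to type $t$. Replacing $D_j$ by $E_j$ is controlled by Hoeffding's inequality. Replacing $D_{-j}$ by $E_{-j}$ changes $r(t)$ by at most $2\,\mathbb E_s\max_b|Z_{s,t,b}|$, where $Z_{s,t,b}$ belongs to $u_j$ with $j$'s type and action fixed to $(t,b)$. Chernoff and union bounds finish the proof. ∎

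**Lemma 2.4.** *Let a learner use $N$ samples to output a device, and let $M=\lceil nN^2/\delta\rceil$. Draw a pool of $M$ types from each $D_i$, and run the learner on the product $\bar D$ of the uniform distributions on the pools. With probability at least $1-\delta$, no pool entry is drawn twice. Conditioned on this, the samples are i.i.d. from $D$, and with probability at least $1-\delta$ the output's $J$ statistics and regrets differ between $D$ and $\bar D$ by $O(\sqrt{\log(nJK/\delta)/N})$.*

*Proof.* The first claim is the birthday bound. Given distinct entries, the unused entries are i.i.d. and independent of the output, so Lemma 2.3 applies to them. Their empirical product distribution is within $nN/M\le1/N$ of $\bar D$ in total variation. ∎

Thus, at a cost of $O(\delta)$ in failure probability, we may analyze a learner as if each $D_i$ had at most $M$ support points. The learner is not told these points.

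**Lemma 2.5.** *Let $D_j$ have at most $M$ support points. Let $\mathcal G$ be a finite family of functions $g(t,b)\in[-1,1]$, with $b\in[K']$. With probability at least $1-\delta$, every $g$ in the convex hull of $\mathcal G$ satisfies*
$$D_j[\max_bg]\le E_j[\max_bg]+C\log m\,\sqrt{\log(|\mathcal G|m/\delta)\log(2MK')/m}.$$

*Proof.* By Hoeffding's inequality, some average $g_k$ of $k$ members of $\mathcal G$ is within $C\sqrt{\log(2MK')/k}$ of $g$ everywhere. Take $k=1,2,4,\dots$ until $k\ge m$, and telescope. The difference $\max_bg_{2k}-\max_bg_k$ is one of at most $|\mathcal G|^{3k}$ functions, and is bounded by $C\sqrt{\log(2MK')/k}$. Apply Hoeffding's inequality and a union bound to $\max_bg_1$ and to these differences. ∎

## 3 Sample Complexity of Learning Strategic-Form BCE

In this section all equilibria and regrets are strategic-form.

### 3.1 Upper Bound

**Theorem 3.1.** *Fix $J\le2n$ statistics, including the utilities, each of sensitivity at most $\Lambda$, where $\Lambda\ge1$. Values need not be private. Fix $\varepsilon'\ge0$. For some $m=\tilde O(\Lambda n^2\log^2K/\varepsilon^2)$, each of the following holds with probability at least $1-\delta$.*

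*(a) For every $\varepsilon'$-BCE on $D$, there is an $(\varepsilon'+\varepsilon)$-BCE on $E$ whose statistics are within $\varepsilon$ of its own.*

*(b) Let a device with finitely many signals be chosen in any way from the $m$ samples. Using $m$ further samples, the algorithm* Lift *below outputs a new device. Its statistics on $D$ are within $\varepsilon$ of those of the chosen device on $E$, and its regrets are larger by at most $\varepsilon$.*

So the empirical game displays all attainable equilibrium statistics, and the mediator can implement whichever it prefers.

**Corollary 3.2.** *An optimal strategic-form BCE can be learned from $\tilde O(n^2\log^2K/\varepsilon^2)$ samples. With interdependent values and an arbitrary objective, $\tilde O(n^3\log^2K/\varepsilon^2)$ samples suffice.*

*Proof.* The game on $E$ is finite, so its best $\varepsilon$-BCE is the solution of a linear program, with pure strategies as signals. By (a), its value is at least $\mathrm{OPT}-\varepsilon$. Apply (b) and rescale $\varepsilon$. ∎

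**Corollary 3.3.** *Consider simultaneous first-price or all-pay auctions of $d$ items, with $G$ bid levels per item and any tie-breaking rule. Let valuations be independent across bidders and otherwise arbitrary, with values and revenue in $[0,H]$. Then Theorem 3.1 holds for utilities and revenue with $\tilde O(n^2d^2H^2\log^2G/\varepsilon^2)$ samples.*

*Proof.* Rescale, and take $K=G^d$ and $\Lambda=1$. ∎

#### 3.1.1 The Lifting Algorithm

Let $X_i=T_i\times A_i$, and view statistics as functions on $\prod_iX_i$. Let $Q$ be the signal distribution of the chosen device. A *state* $\rho$ assigns a distribution $\rho_i^{s_i}$ on $X_i$ to each player and signal. Write
$$\rho^s=\prod_i\rho_i^{s_i},\qquad f(\rho)=\mathbb E_sf(\rho^s),\qquad f(\rho\mid s_j)=\mathbb E[f(\rho^s)\mid s_j].$$

Let $f_{j,t,b}(x)=u_j((t,b),x_{-j})$. If a device induces the state $\rho$ under a prior $P$, then player $j$'s regret is
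$$\mathbb E_{s_j}\,\mathbb E_{t\sim P_j}\max_bf_{j,t,b}(\rho\mid s_j)-u_j(\rho).\tag{1}$$
We call the functions $w$, $1-w$ and $f_{j,t,b}$ *tests*, where $w$ ranges over the given statistics. Every test has sensitivity at most $\Lambda$.

Let $\hat\nu$ be the state induced by the chosen device under $E$. Put $\eta=\sqrt m/n$ and $\mathrm{smax}(y)=\eta^{-1}\log\sum_ke^{\eta y_k}$. The potential $\Phi(\rho)$ is the smax of the following $2J+n$ numbers:
$$\pm\big(w(\rho)-w(\hat\nu)\big),\qquad \mathbb E_{s_j}\mathbb E_{t\sim E_j}\ \mathrm{smax}_b\big(f_{j,t,b}(\rho\mid s_j)-f_{j,t,b}(\hat\nu\mid s_j)\big).$$

The gradient of smax is a probability vector. By the chain rule, there are distributions $p_s$ over tests such that the first-order change in $\Phi$ is the expected change in $f(\rho^s)$, for $s\sim Q$ and $f\sim p_s$. Player $i$'s part of the gradient is
$$g_i^{s_i}(y)=\mathbb E\big[f(y,\rho^s_{-i})-f(\rho^s)\ \big|\ s_i\big],\qquad y\in X_i.$$

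**Algorithm Lift.** Start from $\rho=\hat\nu$. In rounds $\tau=1,\dots,m$:

1. Compute $g$ at the current state. For all $i,s_i,t$, let $\sigma_i^\tau(s_i,t)$ be the first action minimizing $g_i^{s_i}(t,\cdot)$.
2. Take a fresh sample $t^\tau$. For all $i$ and $s_i$, remove $\frac1m\hat\nu_i^{s_i}$ from $\rho_i^{s_i}$, and add mass $\frac1m$ at $(t_i^\tau,\sigma_i^\tau(s_i,t_i^\tau))$.

Output the device with signal distribution $Q$ in which each player $i$ uses $\sigma_i^{\tau_i}$, for an independent uniform $\tau_i\in[m]$.

#### 3.1.2 Generalization of the Gradients

By Lemma 2.4, assume each $T_i$ has at most $M=O(nm^2/\delta)$ points. Let $L=\log(nKMm/\delta)$.

A *batch* is a triple $(f,x,x')$ of a test and two points of $\prod_iX_i$. There are $e^{O(nL)}$ batches. Given a batch, let $\pi_i$ put mass $1/2$ on each of $x_i$ and $x_i'$. Define
$$Y_i(y)=f(y,\pi_{-i})-f(\pi)\in[-1,1].$$

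**Lemma 3.4.** *Fix a test $f$ and a product distribution $\rho$, and draw $x,x'$ independently from $\rho$. Then $\mathbb EY_i(y)=f(y,\rho_{-i})-f(\rho)$ and $\sum_i\rho_i[\mathbb EY_i^2]\le1$.*

*Proof.* The first claim follows from multilinearity. Let $\varphi_i(y)=f(y,\pi_{-i})$, which does not depend on $(x_i,x_i')$. Then $Y_i(y)=\varphi_i(y)-\frac12(\varphi_i(x_i)+\varphi_i(x_i'))$. When $y,x_i,x_i'$ are i.i.d., this gives
$$\mathbb EY_i(y)^2=\tfrac32\,\mathbb E\,\mathrm{Var}_{\rho_i}(\varphi_i)=3\,\mathbb Ec_i^2,\qquad c_i=\tfrac12\big(\varphi_i(x_i)-\varphi_i(x_i')\big).$$
Choosing $x_i$ or $x_i'$ for each $i$ turns $f$ into a $[0,1]$-valued function on the Boolean cube. The numbers $c_i$ are its degree-one Fourier coefficients, so $\sum_ic_i^2\le1/4$ by Parseval's identity. ∎

For a player $i$ and any distribution $\mu$ over batches, put
$$g=\mathbb E_\mu Y_i,\qquad v=\mathbb E_\mu Y_i^2,\qquad \lambda=\mathbb E_\mu\mathrm{osc}_i(f),\qquad h(t)=\min_ag(t,a).$$
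Any two values of $h$ differ by at most $\lambda$.

**Lemma 3.5.** *For every $k$ there is a function $\hat g_k$ on $X_i$, determined by a list of $k$ batches, such that everywhere*
$$0\le\hat g_k-g\le C\big(\sqrt{vL/k}+L/k\big).$$

*Proof.* Draw $k$ batches from $\mu$. Let $\bar g$ and $\bar v$ be the averages of $Y_i$ and $Y_i^2$. Both summands have variance at most $v$. By Bernstein's inequality and a union bound over $X_i$, with positive probability
$$|\bar g-g|\le C(\sqrt{vL/k}+L/k),\qquad v/2-CL/k\le\bar v\le2v+CL/k$$
hold everywhere. Take $\hat g_k=\bar g+C'(\sqrt{\bar vL/k}+L/k)$ for a large constant $C'$. ∎

The next lemma is the main step. Its bound involves $v$ only through the actions played by $\hat\nu$, although new types may choose any action.

**Lemma 3.6.** *Fix $\kappa\in(0,1]$. With probability at least $1-\delta$ over $E$, the following holds for every player $i$, every $\mu$, and every distribution $\hat\nu$ on $X_i$ with type marginal $E_i$:*
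$$D_i[h]-\hat\nu[g]\le C\log m\left(\kappa\,(\hat\nu[v]+\lambda)+\frac{nL^2}{\kappa m}\right).$$

*Proof.* Let $R=\lceil2\log_2m\rceil$. Let $H_0$ be the constant $\max_th(t)$, rounded up to a multiple of $1/m$. For $1\le\ell\le R$, define
$$H_\ell(t)=\min\Big\{H_{\ell-1}(t),\ \min_a\hat g_{2^\ell}(t,a)\Big\}.$$
These functions decrease in $\ell$ and stay above $h$.

For $0\le\ell\le R$, put $Z_\ell(t,a)=(H_\ell(t)-g(t,a))^+$. We have $Z_\ell\le\lambda+1/m$, and also $Z_\ell\le\hat g_{2^\ell}-g$ when $\ell\ge1$. Since $\min(A,B+B')^2\le2B^2+2AB'$ for nonnegative numbers, Lemma 3.5 gives
$$Z_\ell^2\le C\,(v+\lambda+1/m)\,L/2^\ell.\tag{2}$$

The function $\Delta_\ell=H_{\ell-1}-H_\ell$ is nonnegative. It is determined by $H_0$ and fewer than $2^{\ell+1}$ batches. So it lies in a fixed family of $e^{O(2^\ell nL)}$ nonnegative functions, which does not depend on the sample or on $\mu$.

Put $\theta=\kappa2^\ell/L$. For each $\Delta$ in this family, the product of $1+\theta\Delta(t)$ over the $m$ sampled types has expectation at most $e^{\theta mD_i[\Delta]}$. By Markov's inequality and a union bound, with probability at least $1-\delta$,
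$$E_i[\log(1+\theta\Delta)]\le\theta D_i[\Delta]+C2^\ell nL/m\tag{3}$$
for all $i$, $\ell$ and $\Delta$. Assume this event.

Now $0\le Z_{\ell-1}-Z_\ell\le\Delta_\ell$, and $\log(1+y)\ge y-y^2/2$ for $y\ge0$. Hence
$$\log(1+\theta\Delta_\ell)\ge\theta(Z_{\ell-1}-Z_\ell)-\theta^2Z_{\ell-1}^2/2.$$
Integrate against $\hat\nu$, divide by $\theta$, and use (2) and (3):
$$\hat\nu[Z_{\ell-1}-Z_\ell]\le D_i[\Delta_\ell]+C\left(\kappa(\hat\nu[v]+\lambda)+\frac{nL^2}{\kappa m}\right).$$
Sum over $\ell$. The left side sums to at least $H_0-\hat\nu[g]-\hat\nu[Z_R]$. The first term on the right sums to $H_0-D_i[H_R]\le H_0-D_i[h]$. Finally, $Z_R\le C\sqrt L/m$ by (2), and this is absorbed in the bound. ∎

#### 3.1.3 Proof of Theorem 3.1

For (a), partition $[0,1]^J$ into cubes of side at most $\varepsilon/2$. For each cube that contains the statistics of an $\varepsilon'$-BCE on $D$, fix one such BCE. Apply Lemma 2.3 to these at most $(3/\varepsilon)^J$ devices, with a union bound. This needs $\tilde O((J+\log K)/\varepsilon^2)$ samples.

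For (b), let $\kappa=nL/\sqrt{\Lambda m}$ and
$$\mathrm{err}=nL\log^2m\,\sqrt{\Lambda/m}.$$
The stated sample size makes $\kappa\le1$ and makes $\mathrm{err}$ any desired constant fraction of $\varepsilon$. We show that all errors are $O(\mathrm{err})$ with probability $1-O(\delta)$.

*Step 1: the potential stays small.* Initially $\Phi\le\log((2J+n)K)/\eta=O(\mathrm{err})$.

In one round, each $f(\rho^s)$ changes by at most $n/m$. By multilinearity, this change is within $n^2/m^2$ of its first-order part. The second derivative of smax in a direction $y$ is at most $\eta\|y\|_\infty^2$. Applying this to both layers of $\Phi$, round $\tau$ increases $\Phi$ by at most
$$\frac1m\sum_i\mathbb E_{s_i}\Big[h_i^{s_i}(t_i^\tau)-\hat\nu_i^{s_i}[g_i^{s_i}]\Big]+\frac{(1+\eta)n^2}{m^2},\tag{4}$$
where $h_i^{s_i}(t)=\min_ag_i^{s_i}(t,a)$. The last term sums to $O(\mathrm{err})$. By Azuma's inequality, replacing $h_i^{s_i}(t_i^\tau)$ by $D_i[h_i^{s_i}]$ in all rounds costs $O(n\sqrt{L/m})$.

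For each $i$ and $s_i$, let $\mu$ draw $s$ given $s_i$, then $f\sim p_s$, then $x,x'\sim\rho^s$. By Lemma 3.4, its function $g$ is $g_i^{s_i}$. Write $v_i^{s_i}$ and $\lambda_i^{s_i}$ for the other two quantities. At the start of round $\tau$ we have $\rho_i^{s_i}\ge\frac{m-\tau+1}m\hat\nu_i^{s_i}$. Averaging Lemma 3.4 over $s$ and $f$ gives
$$\sum_i\mathbb E_{s_i}\hat\nu_i^{s_i}[v_i^{s_i}]\le\frac m{m-\tau+1},\qquad\text{and also}\qquad\sum_i\mathbb E_{s_i}\lambda_i^{s_i}\le\Lambda.$$
By Lemma 3.6, the first terms of (4), after the replacement, sum to at most
$$\frac{C\log m}m\sum_{\tau=1}^m\left(\frac{\kappa m}{m-\tau+1}+\kappa\Lambda+\frac{n^2L^2}{\kappa m}\right)=O(\mathrm{err}).$$
So the final state $\rho$ satisfies $\Phi(\rho)=O(\mathrm{err})$.

*Step 2: the final state resembles the output.* Let $\nu$ be the state induced by the output under $D$. Fix $s$, a test $f$ and a point $x$. The quantity
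$$\sum_i\big(f(\rho_i^{s_i},x_{-i})-f(\nu_i^{s_i},x_{-i})\big)\tag{5}$$
is a sum of $nm$ martingale differences, each bounded by $1/m$. There are $e^{O(nL)}$ pairs $(f,x)$. By Azuma's inequality, with probability at least $1-\delta/m$ all of these sums are $O(n\sqrt{L/m})$ in absolute value.

Differentiate $f$ along the path $\prod_i(r\rho_i^{s_i}+(1-r)\nu_i^{s_i})$, for $r\in[0,1]$. This expresses $f(\rho^s)-f(\nu^s)$ as an average of (5) over $x$. By Markov's inequality, with probability at least $1-\delta$ the profiles $s$ for which the bound fails have $Q$-measure at most $1/m$. Therefore
$$\mathbb E_s\max_f|f(\rho^s)-f(\nu^s)|=O(\mathrm{err}).$$

*Step 3: statistics and regrets.* Since smax dominates the maximum, Steps 1 and 2 give $|w(\nu)-w(\hat\nu)|=O(\mathrm{err})$ for every statistic, including the utilities. They also give
$$\mathbb E_{s_j}\mathbb E_{t\sim E_j}\max_bf_{j,t,b}(\nu\mid s_j)\le\mathbb E_{s_j}\mathbb E_{t\sim E_j}\max_bf_{j,t,b}(\hat\nu\mid s_j)+O(\mathrm{err}).$$
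For each $s_j$, the function $(t,b)\mapsto f_{j,t,b}(\nu\mid s_j)$ is a convex combination of the at most $(MK)^n$ functions $u_j(\cdot,x_{-j})$. By Lemma 2.5, replacing $E_j$ by $D_j$ on the left costs $O(\mathrm{err})$. Formula (1) now bounds the regrets. Lemma 2.4 removes the assumption on the type spaces, and rescaling $\delta$ finishes the proof. ∎

### 3.2 Lower Bound

**Theorem 3.7.** *There is a constant $K_0$ such that, for $n\ge3$, $K\ge K_0n^3$ and $\varepsilon\le10^{-4}$, learning an optimal strategic-form BCE requires $\Omega(n^2\log^2K/\varepsilon^2)$ samples. This holds with private values, and with an objective that is one player's utility and depends only on actions.*

The proof is in Appendix A. A constant fraction of the players have type distributions that each hide $\Theta(n^2\log^2K)$ slightly biased coins. Such a player earns credit by announcing the outcome of the coin that his type selects.

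He could simply announce the outcome he sees. But announcements must be backed by shares of a secret bit, and being able to back both outcomes would reveal the secret. The shares are checked by other players through birthday collisions. So the mediator must choose one outcome per coin in advance, and choosing well requires learning the biases.

## 4 Sample Complexity of Learning Other Types of BCE

### 4.1 Agent-Normal-Form BCE

An agent-normal-form deviation depends on the recommended action. A type's incentives are then no longer described by a single maximum over $K$ actions, as they were in (1). We instead use the fact that each type has its own convex obedience constraints.

**Theorem 4.1.** *An optimal agent-normal-form BCE can be learned from $\mathrm{poly}(n,\log K,1/\varepsilon)$ samples.*

*Proof.* Let $w=\sum_j\alpha_jw_j(t_j,a)$ and $\zeta=\varepsilon^2/n^2$. It suffices to achieve error $O(\varepsilon)$. By Lemmas 2.3 and 2.4, we may assume that the supports have polynomial size in the number of samples. We must then compete with a device whose regrets are at most $\zeta$. Call its value $W^*$.

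*Step 1: forecasts.* For distributions $\mu,\mu'$ on $A_{-j}$, define
$$e_j(t;\mu,\mu')=\max_{b\in A_j,\ f\in\{u_j,w_j\}}|f(t,b,\mu)-f(t,b,\mu')|.$$
Draw a reference sample, and let $S_j$ be player $j$'s types in it. Apply Lemma 2.5 with $K'=4K$ and with the family indexed by pairs of action profiles. For a sample of polynomial size, with probability at least $0.99$,
$$D_j[e_j]\le\max_{t\in S_j}e_j+\zeta\qquad\text{for all }j,\mu,\mu'.$$

Let $\mathcal G_i$ consist of the functions $a_i\mapsto\pm f(t,b,a_i,a')$. Here $j\ne i$, $f\in\{u_j,w_j\}$, $t\in S_j$, $b\in A_j$, and $a'$ lists actions of the remaining players. Put $\|\mu_i-\mu_i'\|_i=\max_{\psi\in\mathcal G_i}(\psi(\mu_i)-\psi(\mu_i'))$. Changing one player at a time shows that product distributions satisfy
$$D_j[e_j(\cdot\,;\mu_{-j},\mu'_{-j})]\le\sum_i\|\mu_i-\mu_i'\|_i+\zeta.\tag{6}$$

Let $\Gamma=\max_i\log|\mathcal G_i|=\tilde O(n\log K)$. By Hoeffding's inequality, every $\mu_i$ is within $\zeta$, in this seminorm, of the empirical distribution of some $k=O(\Gamma/\zeta^2)$ actions. A *forecast* $\omega=(\omega_1,\dots,\omega_n)$ is a profile of such distributions. The set $\Omega$ of forecasts satisfies $\log|\Omega|\le nk\log K$.

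*Step 2: a convex program.* For $\pi\in\Delta(\Omega)$, let $\mathcal Y_i(\pi)$ be the set of distributions on $\Omega\times A_i$ with first marginal $\pi$. A *plan* gives each type $t$ of each player $i$ some $y_{i,t}\in\mathcal Y_i(\pi)$. It defines a device: draw $\omega\sim\pi$, and recommend actions independently according to $y_{i,t}(\cdot\mid\omega)$.

For $(\omega,a)\sim y$, define the forecast value, forecast regret and inconsistency by
$$W_{i,t}(y)=\mathbb E\,w_i(t,a,\omega_{-i}),\qquad R_{i,t}(y)=\max_{\phi:A_i\to A_i}\mathbb E\big[u_i(t,\phi(a),\omega_{-i})-u_i(t,a,\omega_{-i})\big],$$
$$I_i(y)=\mathbb E_\omega\|y(\cdot\mid\omega)-\omega_i\|_i=\max_\psi\ \mathbb E\big[\psi_\omega(a)-\psi_\omega(\omega_i)\big].$$
In the last expression, the *prices* $\psi$ range over maps from $\Omega$ to the convex hull of $\mathcal G_i$. The *cost* of a plan under a prior $P$ is
$$\sum_i\Big(\mathbb E_{t\sim P_i}\big[\varepsilon^{-1}R_{i,t}(y_{i,t})-\alpha_iW_{i,t}(y_{i,t})\big]+\varepsilon^{-1}I_i\big(\mathbb E_{t\sim P_i}\,y_{i,t}\big)\Big).$$
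Let $G^P(\pi)$ be the minimum cost of a plan with marginal $\pi$.

We claim that $\min_\pi G^D(\pi)\le-W^*+O(\varepsilon)$. In the competing device, round the action distributions given $s$ to a forecast $\omega(s)$. Let $y_{i,t}$ be the joint law of $\omega(s)$ and the action of type $t$. Then each inconsistency is at most $\zeta$, by convexity. By (6), each average forecast regret is $O(n\zeta)$, and the forecast value is within $O(n\zeta)$ of $W^*$. The claim follows because $n^2\zeta/\varepsilon=\varepsilon$.

Conversely, suppose a plan costs at most $-W^*+O(\varepsilon)$ under $D$. Forecast regrets and inconsistencies are nonnegative, and the forecast value is at most $1$. So they sum to $O(\varepsilon)$, and the forecast value is at least $W^*-O(\varepsilon)$. By (6), the true regrets and value differ from the forecast ones by $O(\varepsilon)$.

It remains to find a plan of cost at most $\min G^D+\varepsilon$.

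*Step 3: learning $\pi$.* The function $G^P$ is convex, being a partial minimum of a convex function under linear constraints. It is $O(n/\varepsilon)$-Lipschitz in $\ell_1$, as one sees by changing $\pi$ and keeping the conditional distributions. Put
$$c_{i,t}(y,\psi)=\varepsilon^{-1}R_{i,t}(y)-\alpha_iW_{i,t}(y)+\varepsilon^{-1}\mathbb E_y[\psi_\omega(a)-\psi_\omega(\omega_i)].$$
The minimax theorem gives
$$G^P(\pi)=\sum_i\max_\psi\ \mathbb E_{t\sim P_i}\min_{y\in\mathcal Y_i(\pi)}c_{i,t}(y,\psi).\tag{7}$$

For a fixed $\pi$, and $E$ formed from $m$ fresh samples, we have
$$G^D(\pi)\le\mathbb E\,G^E(\pi)\le G^D(\pi)+O\big(\tfrac n\varepsilon\sqrt{\Gamma/m}\big).\tag{8}$$
For the left inequality, use in (7) the prices that are optimal for $D$. For the right one, use the plan that is optimal for $D$. Its terms $R$ and $W$ are estimated without bias. For each $\omega$, its inconsistency is a maximum of $|\mathcal G_i|$ averages of bounded i.i.d. variables.

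Run the Hedge algorithm on $\Omega$ for $N$ rounds. In round $r$, form $E_r$ from $m$ fresh samples. Use as the loss vector a subgradient of $G^{E_r}$ at the current point $\pi_r$. Since $\pi_r$ has full support, its entries can be taken to be $O(n/\varepsilon)$. Let $\pi$ be the average iterate. Apply (8) at each $\pi_r$ and at a minimizer of $G^D$, and use Hedge's regret bound and convexity:
$$\mathbb E\,G^D(\pi)\le\min G^D+O\Big(\tfrac n\varepsilon\sqrt{\Gamma/m}+\tfrac n\varepsilon\sqrt{\log|\Omega|/N}\Big).$$

*Step 4: learning the plan.* Fix this $\pi$. For each $i$ and $\omega$, run a separate copy of Hedge on $\mathcal G_i$ for $m$ rounds. Their current mixtures form prices $\psi_i^\tau$. In round $\tau$, let $y_{i,t}^\tau$ minimize $c_{i,t}(\cdot,\psi_i^\tau)$, for every type $t$. Draw a fresh type $t$ of player $i$, and give the copy for $\omega$ the gains
$$\psi\mapsto\psi\big(y_{i,t}^\tau(\cdot\mid\omega)\big)-\psi(\omega_i).$$
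Output the average plan $\bar y$.

By (7), every round satisfies $\sum_i\mathbb E_{t\sim D_i}c_{i,t}(y_{i,t}^\tau,\psi_i^\tau)\le G^D(\pi)$. Apply Hedge's regret bound and Azuma's inequality for each $\omega$. In expectation, the inconsistency of $\bar y$ for player $i$ exceeds the average price term by $O(\sqrt{\Gamma/m})$. Since $R$ is convex and $W$ is linear, the expected cost of $\bar y$ is at most $G^D(\pi)+O(\frac n\varepsilon\sqrt{\Gamma/m})$.

Choose $m$ and $N$, both polynomial in $n,\log K,1/\varepsilon$, so that the expected cost is at most $\min G^D+\varepsilon/100$. The cost is never below $\min G^D$, so Markov's inequality finishes the proof. ∎

### 4.2 Mediators Who Observe or Elicit Types

The next two theorems take $\varepsilon=1/100$. In both, the prior is indexed by uniformly random bits $z$. Each sample selects a uniform index and carries information about that bit only. Given the samples, the bits with unseen indices remain independent and uniform.

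**Theorem 4.2.** *Learning an optimal Bayesian solution requires $\Omega(K)$ samples, even with two players.*

*Proof.* Let $N=\lfloor K/3\rfloor$. Player 1's type is $(k,e)$, where $k$ is uniform in $[N]$ and the bit $e$ equals $z_k$ with probability $2/3$. She plays a pair $(k',e')$, and gets $1$ if it is her type and $0$ otherwise.

Player 2 has no type and plays $(k'',c)$, with $c\in\{0,1,\bot\}$. He gets $0$ if $k''\ne k'$. Otherwise he gets $1/2$ if $c=\bot$, and $\mathbf 1[c=e']$ if not. The objective is the indicator that $k''=k'$ and $c=\bot$.

Consider the rule that recommends her type to player 1. It recommends $(k,\bot)$ to player 2 always when $e\ne z_k$, and with probability $1/2$ when $e=z_k$. Otherwise it recommends $(k,e)$. Given $(k,\bot)$, the bit $e$ is uniform. So this is a Bayesian solution, and $\mathrm{OPT}\ge2/3$.

Let the learner's rule recommend $(k,\bot)$ with probability $p_k$ at type $(k,z_k)$, and with probability $q_k$ at type $(k,1-z_k)$. Let $p$ and $q$ be the averages over $k$. If the learner succeeds, player 1 plays her type with probability at least $1-\varepsilon$. The objective is then at most $(2p+q)/3+\varepsilon$. Replacing each $(k,\bot)$ by $(k,z_k)$ gains player 2 at least $(2p-q)/6-\varepsilon$. So success implies
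$$\tfrac43(q-p)=\tfrac{2p+q}3-(2p-q)\ge\tfrac23-14\varepsilon>\tfrac12.$$
For unseen $k$, the terms $q_k-p_k$ are independent and have mean zero. With at most $N/10$ samples, Hoeffding's inequality gives $q-p\le1/10+o(1)$ with probability $1-o(1)$. ∎

**Theorem 4.3.** *Learning an optimal communication equilibrium requires $2^{\Omega(K^{n-1})}$ samples.*

*Proof.* Player 1 has one action. The others have $K$ actions, no types and constant utilities. Call one of the $K^{n-1}$ action profiles *safe*. By the Gilbert–Varshamov bound, there is a family $\mathcal S$ of $2^{\Omega(K^{n-1})}$ equal-sized sets of other profiles, any two sharing at most $60\%$ of their elements.

Player 1's type is $(S,e)\in\mathcal S\times\{0,1\}$. She gets $1$ for a profile in $S$, $0.8$ for the safe profile, and $0$ otherwise. The objective is $1$ if $e=1$ and the profile is in $S$, or if $e=0$ and the profile is safe. Otherwise it is $0$. The prior is uniform on the types $(S,z_S)$.

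Consider the menu consisting of the safe profile and the uniform lottery on each $S$ with $z_S=1$. Giving each report its favorite option is a communication equilibrium of value $1$.

In the learner's rule, let $p_S$ be the probability of a profile in $S$ after report $(S,1)$. Let $q_S$ be the probability of the safe profile after report $(S,0)$. If $z_S=1$, the objective loses $1-p_S$ at $S$. If $z_S=0$, it loses $1-q_S$, and misreporting $(S,1)$ gains at least
$$p_S-(1-0.2q_S)=0.2-(1-p_S)-0.2(1-q_S).$$
So for unseen $S$, the loss plus the best gain from misreporting has mean at least $0.1$ over $z_S$. With at most $|\mathcal S|/10$ samples, Hoeffding's inequality shows that total loss plus regret is at least $0.08>2\varepsilon$ with probability $1-o(1)$. ∎

## 5 Discussion

For independent types, the best mediator that does not know the types can always be learned from polynomially many samples in the number of players and the bit length of an action. For mediators that observe or elicit types, this fails in general. Several questions remain.

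- *Sharper bounds.* We have not optimized the polynomial in Theorem 4.1. For strategic-form BCE with interdependent values, our bounds differ by a factor of $n$.
- *Particular auctions.* Our lower bounds use specially built games. Simultaneous auctions may need fewer samples, and their communication equilibria may be learnable. Continuous bids are not covered by our theorems.
- *Correlated types.* Independence is used throughout. Which restrictions on correlation preserve the upper bounds?
- *Computation.* Our results are statistical, and the learners take exponential time in general. Lift reduces learning a strategic-form BCE to solving a game with few types, which may be tractable in special cases.

## Appendix A: Proof of Theorem 3.7

Let $N=\lfloor(n-1)/2\rfloor$, $B=2N^2$ and $\gamma=4000\varepsilon\le1/2$. Fix a code $\mathrm{Enc}:\mathbb F_2^\ell\to\mathbb F_2^{\ell'}$, with $\ell'=O(\ell)$, whose distinct codewords differ in at least a quarter of their positions.

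**The game.** There are $N$ guessers, $N$ holders and one dealer. Any remaining player is a dummy.

- The dealer has no type and plays a bit $e$.
- A holder's type is a uniform pair $(\beta,q)\in[B]\times[\ell']$ of a *block* and a *row*. She plays a report of her type and a vector $x\in\mathbb F_2^\ell$. Her utility is the indicator that her report is true.
- Guesser $i$'s type is a uniform *cell* $c=(\beta,p,k)\in[B]\times[\ell]\times[\ell]$ and a bit $\chi$. The bit equals $z_{i,c}$ with probability $(1+\gamma)/2$. He plays a report of his type, a *claim* $(r,y)\in\mathbb F_2^\ell\times\mathbb F_2^{\ell'}$, and a guess $\hat e$. His utility is the average of the indicators that his report is true and that $\hat e=e$.

The bits $z_{i,c}$ are unknown to the learner. Each player has at most $N^22^{O(\ell)}$ actions, so we can take $\ell=\Theta(\log K)$.

A guesser and a holder *conflict* if they report the same block and
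$$y_q\ne x_p+e\cdot\mathrm{Enc}(r)_q,\tag{9}$$
where $p$ and $q$ are taken from their reports. The objective is the dealer's utility $u_0$, given by
$$3u_0=\mathbf 1[\text{no conflict}]+\frac1N\sum_i\mathbf 1[\hat e_i\ne e]+\frac1{64N}\sum_i\mathbf 1[(r_i)_{k_i}=\chi_i],$$
where $k_i$ and $\chi_i$ are also taken from the reports.

**A good equilibrium.** The mediator draws a uniform bit $e$ and a uniform binary table $(X_{\beta,p,q})$. The dealer plays $e$, and everyone reports truthfully. A holder plays $x_p=X_{\beta,p,q}$. Guesser $i$ makes an independent uniform guess, and claims
$$r=(z_{i,(\beta,p,k)})_{k\in[\ell]},\qquad y_q=X_{\beta,p,q}+e\cdot\mathrm{Enc}(r)_q.$$
Each player is told only her own strategy.

The table masks $e$, so each guesser's strategy is independent of $e$. There is never a conflict, so the dealer gains nothing by changing her bit. This is an exact strategic-form BCE, and
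$$3\,\mathrm{OPT}\ge\frac32+\frac{1+\gamma}{128}.\tag{10}$$

**Any approximate equilibrium.** Consider any $\varepsilon$-BCE, with private coins included in the signals. Given $s$, each guesser assigns to each cell two claims $(r^0,y^0)$ and $(r^1,y^1)$, one for each value of $\chi$. Draw $s$, and draw a uniform guesser $i$, cell $c=(\beta,p,k)$ and row $q$. Define:

- $\mathrm{split}$, the probability that $r^0_k\ne r^1_k$;
- $\mathrm{open}$, the probability that $\mathrm{Enc}(r^0)_q\ne\mathrm{Enc}(r^1)_q$;
- $\mathrm{bad}$, the probability that this last event occurs and $y_q^0+y_q^1\ne e$;
- $\mathrm{corr}=\Pr[r_k^0=r_k^1=z_{i,c}]-\Pr[r_k^0=r_k^1\ne z_{i,c}]$.

Let $\frac12+\mathrm{adv}$ be the average, over guessers, of the best probability of guessing $e$ from one's own signal. Then $\mathrm{adv}\ge0$.

A guesser can pick a random cell and row, guess $y_q^0+y_q^1$ if the two codewords differ there, and toss a coin otherwise. Hence $\mathrm{adv}\ge\mathrm{open}/2-\mathrm{bad}$. The distance of the code gives $\mathrm{open}\ge\mathrm{split}/4$. Therefore
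$$\mathrm{split}\le8(\mathrm{adv}+\mathrm{bad}).\tag{11}$$

A guesser can optimize his report and his guess separately. So he misreports with probability at most $2\varepsilon$, and the second term of $3u_0$ has expectation at most $\frac12-\mathrm{adv}+2\varepsilon$. A holder misreports with probability at most $\varepsilon$. The third term has expectation at most
$$\frac1{64}\left(\frac{1+\mathrm{split}+\gamma\,\mathrm{corr}}2+2\varepsilon\right).$$

We next bound the first term. Condition on $s$, which fixes $e$ and all strategies, and fix a guesser and a holder. Their true blocks agree with probability $1/B$. Suppose they do, and that the guesser's cell and the holder's row form a bad pair.

If neither claim satisfied (9) with the true $p$ and $q$, adding the two equations would give $y^0_q+y^1_q=e$. So at least one claim satisfies (9). The corresponding value of $\chi$ has probability at least $1/4$.

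Conditioning on equal blocks changes neither player's type distribution. Let $V$ be the event that the pair have equal true blocks, report truthfully, and conflict. Averaged over $s$ and over pairs, $V$ has probability at least $(\mathrm{bad}/4-3\varepsilon)/B$.

Given $s$ and the types of this pair, each other guesser–holder pair has equal true blocks with probability $1/B$. So with probability at least $1-N^2/B=1/2$, no other pair does. The events "$V$ occurs for this pair, and no other pair has equal true blocks" are disjoint. Thus
$$\Pr[\text{conflict}]\ge\frac{N^2}{2B}\left(\frac{\mathrm{bad}}4-3\varepsilon\right)\ge\frac{\mathrm{bad}}{16}-\varepsilon.$$

Adding the three bounds and using (11) gives
$$3\,\mathbb Eu_0\le\frac32+\frac{1+\gamma\,\mathrm{corr}}{128}+4\varepsilon.$$
By (10), a successful learner must have $\gamma(1-\mathrm{corr})\le896\varepsilon$, and hence $\mathrm{corr}\ge3/4$.

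**The information bound.** Draw $z$ uniformly. We can write $\mathrm{corr}$ as the average of $(-1)^{z_{i,c}}\xi_{i,c}$, where $\xi_{i,c}\in[-1,1]$ is determined by the learner's output. Flipping one bit $z_{i,c}$ changes the law of one sample by Kullback–Leibler divergence
$$\frac{\gamma}{B\ell^2}\log\frac{1+\gamma}{1-\gamma}\le\frac{3\gamma^2}{B\ell^2}.$$
With $m$ samples, Pinsker's inequality gives $\mathbb E\,\mathrm{corr}\le\sqrt{3m\gamma^2/(2B\ell^2)}$. If $m\le B\ell^2/(15000\gamma^2)$, this is at most $0.01$. Since $\mathrm{corr}\ge-1$, Markov's inequality gives
$$\Pr[\mathrm{corr}\ge3/4]\le\frac{1.01}{1.75}<\frac23.$$
So for some $z$, the learner needs $\Omega(B\ell^2/\gamma^2)=\Omega(n^2\log^2K/\varepsilon^2)$ samples. ∎
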